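\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}

\title{Polynomial Mixing across Energy Barriers\\ for Hamiltonian Monte Carlo with Quenches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the total variation mixing time of a sampler for multimodal densities proportional to $e^{-V-g}$ on $\R^d$. The reference potential $V$ is strongly convex or, more generally, satisfies a uniform log-Sobolev inequality. The perturbation $g$ is any function whose gradient is bounded by $R$ and whose Hessian has trace norm at most $\tau$ and operator norm at most $L$. Its directions of non-convexity may vary from point to point, and energy barriers may have height of order $R^2$. We add to a local chain, such as Hamiltonian Monte Carlo, one Metropolis-adjusted move that cools exponentially fast from a hot start. For strongly convex $V$, this yields an $\varepsilon$-accurate sample from a cold start with
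\[
O\Big(\big(1+R^2/(\tau L)\big)^{O(\tau L)}\log^4(e/\varepsilon)\Big)
\]
evaluations of $g$, $\nabla g$ and draws from strongly log-concave measures. This count is polynomial in $R$ and independent of $d$. For bounded $L$, its logarithm has the optimal order among all algorithms. The trace norm cannot be replaced by a weaker Schatten norm: for every $p>1$, perturbations with Hessian bounded in Schatten $p$-norm can require $\exp(cd^{1-1/p})$ queries. The proofs compare the cooling path in relative entropy with every locally stationary distribution.
\end{abstract}

\section{Introduction}

Many distributions to which Markov chain Monte Carlo is applied are both high-dimensional and multimodal. The first of these difficulties is by now well understood. Couplings give dimension-free contraction rates for Hamiltonian Monte Carlo (HMC) on potentials that are convex outside a ball \cite{BEZ}, on weakly interacting mean-field models \cite{BS}, and on perturbed Gaussian measures on Hilbert space \cite{BEtwo}. Bou-Rabee and Eberle \cite{BE} converted such rates into total variation (TV) mixing times that grow logarithmically with the dimension $d$. Under a log-Sobolev inequality, even the number of gradient evaluations can be made subpolynomial in $d$ \cite{OAI,GYH}.

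The second difficulty is present in the constants of these results. The rates used in \cite{BE} are exponentially small in the size of the non-convex region. This reflects the metastability of local dynamics, but it is also partly inherent in the problem. The query complexity of sampling is at least linear in the log-Sobolev constant \cite{ZS}, and for general smooth potentials it is exponential in $d$ \cite{HZ}. For Lipschitz perturbations of a Gaussian the cost is dimension-free, but one has to locate a region of exponentially small Gaussian measure \cite{Tilt}.

Polynomial guarantees for multimodal targets therefore need structure. They are known for mixtures whose components have a common shape \cite{GLR}, for Ising models with a bounded number of outlying eigenvalues \cite{KLR}, and for convex tilts that depend on a fixed low-dimensional projection \cite{MRR}. For a fixed multi-well potential, tempering and annealing methods have cost polynomial in the inverse temperature under assumptions on the wells \cite{Son,AIJ}. In each case one assumes something about the modes, or about a subspace that contains the non-convexity.

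This paper shows that a pointwise bound on the Hessian suffices, and identifies the norm in which it has to hold. We consider
\begin{equation}\label{eq:mu}
\mu(dx)\ \propto\ e^{-U(x)}\,dx,\qquad U=V+g,
\end{equation}
where $V$ is, for example, $1$-strongly convex, and
\[
|\nabla g|\le R,\qquad \|\nabla^2g\|_\infty\le L,\qquad \|\nabla^2 g\|_1\le\tau .
\]
Here $\|\cdot\|_\infty$ is the operator norm and $\|\cdot\|_1$ is the trace norm. We assume nothing about the number, shape, location or weights of the modes. The directions of negative curvature may span all of $\R^d$.

The sampler combines a local kernel with a global move that we call a \emph{quench}. For a Gaussian reference, a quench is a short run of unadjusted HMC from a hot start, with one Verlet step per temperature and with the temperature roughly halved after each step. It makes no attempt to stay near equilibrium. A Metropolis test on the whole path removes the bias.

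\medskip
The main results are as follows. Set
\begin{equation}\label{eq:D}
\Lambda=3\tau L,\qquad D=2+5\Lambda\log_2(1+R^2/\Lambda).
\end{equation}
First, a single quench ends in any given metastable set with probability at least $e^{-2D-2}$, however small the mass of that set and however high the barriers around it (Theorem~\ref{thm:hit}). Second, suppose that the local kernel $P$ is reversible and has the regularization property
\[
\TV\big(P(x,\cdot),P(x',\cdot)\big)\le |x-x'|/\sqrt\delta ,
\]
which was established for HMC in \cite{BE}. Then the combined chain has spectral gap at least
\[
10^{-7}\min\big(\delta^2,e^{-4D-4}\big)
\]
(Theorem~\ref{thm:gap}). For fixed $\tau$ and $L$, its relaxation time is thus polynomial in $R$, although barriers of height of order $R^2$ are allowed. Third, for strongly convex $V$ the chain can be run with $e^{O(D)}\log^4(e/\varepsilon)$ evaluations of $g,\nabla g$ and draws from strongly log-concave measures (Theorem~\ref{thm:cost}).

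Theorem~\ref{thm:lower} gives corresponding lower bounds. For a Gaussian reference and bounded $L$, the logarithm of the optimal number of queries is of order
\[
\tau\log(1+R^2/\tau).
\]
The cost therefore changes from exponential in $R^2$ to polynomial in $R$ when $R^2$ passes $\tau$. No polynomial bound holds if the trace norm is replaced by another Schatten norm, such as the Frobenius norm. Nor does one hold if the algorithm has access only to the sum $V+g$.

The mechanism is a stability property of $\nabla g$. A standard Gaussian vector has length about $\sqrt d$, but adding it to $x$ changes $\nabla g(x)$ only by $O(\sqrt{\tau L})$, for \emph{every} $x$. A very noisy copy of $x$ therefore predicts the force $\nabla g(x)$ well enough to halve the noise variance at an entropy cost $O(\tau L)$. Logarithmically many halvings suffice.

\medskip
Several ingredients come from earlier work. The path of noisy copies is Eldan's stochastic localization \cite{El13}, used as a sampling scheme as in \cite{AMS}. Bounding a path entropy by prediction errors is standard for diffusion samplers \cite{CCL}. Metropolis tests on cooling paths go back to Neal \cite{Neal}, and were applied to diffusion paths in \cite{CLY}. Small Fisher information is used as a notion of local stationarity in \cite{BCE}; see also \cite{LMR}. The principle that a perturbation with a simple gradient yields a mixture of few linear tilts underlies \cite{CD,El18}, where simplicity is measured by the size of the whole range of $\nabla g$. The contribution here is the entropy bound of Lemma~\ref{lem:entropy}, which needs only a pointwise Hessian condition and holds for all locally stationary laws at once, together with its consequences for mixing.

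The results have two limitations. The upper bound involves $\tau L$ and the lower bound involves $\tau$, so the optimal dependence on a large $L$ remains open. Moreover, the numerical constants are too large to guide practical tuning.

\section{Main Results}

\subsection{Notation}

For a matrix $A$, let $\|A\|_p$ be the $\ell^p$ norm of its singular values. We write $\TV$, $\KL$, $\chi^2$ and $W_2$ for the total variation distance, relative entropy, chi-square divergence and quadratic Wasserstein distance. If $\rho=f^2\eta$ for probability measures $\rho,\eta$ and a locally Lipschitz function $f$, the relative Fisher information is
\[
I(\rho\,|\,\eta)=4\int|\nabla f|^2d\eta .
\]
We call a probability measure $\rho=f^2\mu$ \emph{locally stationary} if $f$ is bounded and Lipschitz and $I(\rho\,|\,\mu)\le1$. The symbols $\xi,\xi_k$ denote independent $\mathcal N(0,I_d)$ vectors. The letters $c,C$ denote positive universal constants whose values may change.

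\subsection{Assumptions}

Let $V,g\in C^1(\R^d)$ with $\int e^{-V-g}\,dx<\infty$. For $t\ge0$ and $b\in\R^d$, define
\[
\nu_{t,b}(dx)=Z(t,b)^{-1}\exp\big(b\cdot x-t|x|^2/2-V(x)\big)\,dx ,
\]
where $Z(t,b)$ is the normalizing constant.

\begin{assumption}\label{ass}
There are constants $\tau,L\ge1$ and $R\ge 0$ such that the following hold.
\begin{itemize}
\item[(A1)] For all $t\in[0,1]$ and $b\in\R^d$, $Z(t,b)$ is finite and $\nu_{t,b}$ satisfies the log-Sobolev inequality $\KL(\,\cdot\,|\,\nu_{t,b})\le\frac12 I(\,\cdot\,|\,\nu_{t,b})$.
\item[(A2)] $\nabla g$ is $L$-Lipschitz, and $\|\nabla^2g\|_1\le\tau$ almost everywhere.
\item[(A3)] $\int|\nabla g|^2d\rho\le R^2$ for every locally stationary $\rho$.
\end{itemize}
\end{assumption}

By the Bakry--\'Emery criterion, (A1) holds if $V$ is $1$-strongly convex. Suppose instead that $V$ is a sum over blocks of coordinates, and that each summand is strongly convex up to a bounded function, with uniform constants. Then the Holley--Stroock lemma and tensorization give (A1) after a rescaling of $x$ that does not depend on the number of blocks. These criteria can be found in \cite[Chapter 5]{BGL}.

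\begin{rem}[Unbounded gradients]\label{rem:unb}
Condition (A3) is immediate if $|\nabla g|\le R$. It also holds if $\nabla U$ is Lipschitz and $x\cdot\nabla U(x)\ge\alpha|x|^2-M$ with $\alpha>0$. Indeed, let $\rho=f^2\mu$ be locally stationary and $S=\int|x|^2d\rho$. Integration by parts gives
\[
\alpha S-M\le\int x\cdot\nabla U\,d\rho=d+2\int f\,x\cdot\nabla f\,d\mu\le d+\sqrt S .
\]
Hence one may take $R^2=2|\nabla g(0)|^2+2L^2\big(2(d+M)/\alpha+\alpha^{-2}\big)$.
\end{rem}

The local moves are given by a Markov kernel $P$ on $\R^d$.

\begin{assumption}\label{assP}
The kernel $P$ is reversible with respect to $\mu$, and there is $\delta\in(0,1]$ such that $\TV(P(x,\cdot),P(x',\cdot))\le|x-x'|/\sqrt\delta$ for all $x,x'\in\R^d$.
\end{assumption}

One example is exact HMC with duration $T$. Suppose that $U\in C^3$ has third derivative bounded by $L_H$ in operator norm, and that $T^2\sup\|\nabla^2U\|_\infty\le1/6$. Then \cite[Lemma 16]{BE}, with step size zero, states that
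\[
\TV(P(x,\cdot),P(x',\cdot))\le\tfrac32\big(T^{-2}+27dL_H^2T^4\big)^{1/2}|x-x'| .
\]
Another example is the \emph{proximal kernel} \cite{LST}. It draws $z=x+\sqrt\delta\,\xi$, and then draws the new state from the measure proportional to $e^{-g}\nu_{1/\delta,z/\delta}$. It is reversible because it is a two-stage Gibbs sampler. It satisfies the TV bound because the Gaussian laws of $z$ do.

\subsection{The quench}

Let $\Lambda$ and $D$ be as in \eqref{eq:D}, and set
\[
K=\lfloor\log_2(1+R^2/\Lambda)\rfloor,\qquad t_0=0,\qquad t_k=2^{k-K}\ \ (1\le k\le K),\qquad s_k=t_{k+1}-t_k .
\]
For a path $y=(y_1,\dots,y_K)$ in $\R^d$, write $y_0=0$ and define the predicted forces
\[
\theta_0=0,\qquad \theta_k=-\nabla g(y_k/t_k)\quad(1\le k\le K).
\]

\begin{defn}[Quench]
For $k=0,\dots,K$, draw $X_k\sim\nu_{t_k,y_k+\theta_k}$ and, if $k<K$, set
\begin{equation}\label{eq:quench}
y_{k+1}=y_k+s_kX_k+\sqrt{s_k}\,\xi_k .
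\end{equation}
Let $Q$ denote the law of $(X_K,y)$.
\end{defn}

For $V(x)=|x|^2/2$ we have $\nu_{t,b}=\mathcal N(b/(1+t),I_d/(1+t))$. The points $z_k=y_k/t_k$ then satisfy
\[
z_{k+1}=z_k+h_kv_k-\frac{h_k^2}{2}\nabla U(z_k),\qquad h_k^2=\frac1{1+t_k},\qquad v_k\sim\mathcal N\Big(0,\Big(\frac12+\frac1{4t_k}\Big)I_d\Big).
\]
This is the rapidly cooled unadjusted HMC chain described in the introduction.

Let $B(x,dy)$ be the law of the path obtained from \eqref{eq:quench} when every $X_k$ is replaced by the same point $x$. By Lemma~\ref{lem:density} below, the density of $\mu\otimes B$ with respect to $Q$ is proportional to
\begin{equation}\label{eq:W}
W(x,y)=e^{-g(x)-\theta_K\cdot x}\prod_{k=1}^K\frac{Z(t_k,y_k+\theta_k)}{Z(t_k,y_k+\theta_{k-1})}.
\end{equation}
The ratios are explicit for Gaussian $V$. Section~\ref{sec:impl} shows how to avoid them otherwise.

\begin{defn}[Chain with quenches]\label{def:chain}
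Given $x$, draw $y\sim B(x,\cdot)$ and, independently, $(x',y')\sim Q$. Move to $x'$ with probability $\min(1,W(x',y')/W(x,y))$, and otherwise stay at $x$. Let $J$ be the resulting kernel on $\R^d$, and set
\[
\pi=\tfrac12\,\mathrm{Id}+\tfrac14P+\tfrac14J .
\]
\end{defn}

\subsection{TV convergence bounds}

In this subsection, Assumptions~\ref{ass} and~\ref{assP} are in force. Call a Borel set $A$ \emph{metastable} if $\mu(A)>0$ and
\[
\int_AP(x,A^c)\,\mu(dx)\le\frac{\delta}{250}\,\mu(A).
\]

\begin{thm}\label{thm:hit}
For every metastable set $A$, the quench satisfies $Q(X_K\in A)\ge e^{-2D-2}$. In particular, there are at most $e^{2D+2}$ pairwise disjoint metastable sets.
\end{thm}

\begin{thm}\label{thm:gap}
The kernel $\pi$ is reversible with respect to $\mu$, and its spectral gap is at least
\[
\lambda=10^{-7}\min\big(\delta^2,e^{-4D-4}\big).
\]
For every initial law $\eta$ and every $m\in\mathbb N_0$,
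\[
\TV(\eta\pi^m,\mu)\le\tfrac12\,\chi^2(\eta\,|\,\mu)^{1/2}\,e^{-\lambda m}.
\]
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:hit} and~\ref{thm:gap}]
Lemma~\ref{lem:entropy} gives $\KL(\rho\otimes B\,|\,Q)\le D$ for every locally stationary $\rho$. By Lemma~\ref{lem:density}, we can therefore apply Lemma~\ref{lem:cond} with $H=D$.
\end{proof}

\begin{cor}[Mixing time from a cold start]\label{cor:mix}
Suppose that $|\nabla g|\le R$, and let $\eta=\nu_{0,0}\propto e^{-V}$. For $\varepsilon\in(0,1)$, we have $\TV(\eta\pi^m,\mu)\le\varepsilon/2$ whenever
\[
m\ \ge\ 10^7\max\big(\delta^{-2},e^{4D+4}\big)\big(R^2/2+\log(1/\varepsilon)\big).
\]
\end{cor}

\begin{proof}
By (A1) and Herbst's argument \cite[Section 5.4]{BGL}, $\int e^{\pm(g-\eta(g))}d\eta\le e^{R^2/2}$. Hence $1+\chi^2(\eta\,|\,\mu)=\eta(e^g)\,\eta(e^{-g})\le e^{R^2}$.
\end{proof}

\subsection{Complexity and optimality}

\begin{thm}\label{thm:cost}
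Suppose that $V$ is $1$-strongly convex, that (A2) holds, and that $|\nabla g|\le R$. For every $\varepsilon\in(0,1)$, a sample within TV distance $\varepsilon$ of $\mu$ can be generated with at most
\[
C\Big(1+\frac{R^2}{\tau L}\Big)^{C\tau L}\log^4(e/\varepsilon)
\]
evaluations of $g$ and $\nabla g$, draws from the measures $\nu_{t,b}$, Gaussian draws, and vector operations in $\R^d$.
\end{thm}

The proof is in Section~\ref{sec:impl}. For a Gaussian reference all draws are explicit. For general $V$ they may be replaced by the output of a high-accuracy log-concave sampler, such as Metropolized HMC \cite{CDWY} when $V$ is smooth. The TV errors of these draws simply add up.

In the next theorem, a \emph{sampler} for a class of targets is a randomized adaptive algorithm whose output is within TV distance $1/4$ of every target in the class. It makes at most $q$ queries, each of which returns a value and a gradient.

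\begin{thm}\label{thm:lower}
There are universal constants $c,C>0$ with the following properties.
\begin{itemize}
\item[(a)] Let $V=|x|^2/2$, $L=9$, $d\ge\tau\ge9$ and $R\ge512$. Any sampler for all $g$ satisfying (A2) and $|\nabla g|\le R$ has
\[
q+1\ge\tfrac12(1+R^2/\tau)^{c\tau}.
\]
\item[(b)] Let $V=|x|^2/2$ and $p\in(1,\infty]$. Any sampler for all $g$ satisfying $\|\nabla^2g\|_p\le C$ and $|\nabla g|^2\le Cd^{1-1/p}$ has
\[
q+1\ge\tfrac12\exp(cd^{1-1/p}).
\]
\item[(c)] Consider all $U=V+g$ with $I_d\preceq\nabla^2V\preceq CI_d$, $\|\nabla^2g\|_1\le C$ and $|\nabla g|^2\le Cd$. Any sampler for this class that queries only $U$ and $\nabla U$ has $q+1\ge\frac12e^{cd}$.
\end{itemize}
\end{thm}

The proof is in Section~\ref{sec:lower}. Since $\|A\|_1\le d^{1-1/p}\|A\|_p$, Theorem~\ref{thm:cost} gives the cost $\exp(O(d^{1-1/p}\log d))$ at constant accuracy whenever $\|\nabla^2 g\|_p=O(1)$ and $R$ is polynomial in $d$. The exponent $1-1/p$ in (b) is therefore sharp.

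\subsection{Examples}

\subsubsection{Low temperature and small noise}\label{ex:low}

Let $V_0$ be $1$-strongly convex, and let $g_0$ satisfy (A2) and $|\nabla g_0|\le R_0$. Consider the measure proportional to $e^{-\beta(V_0+g_0)}$. After rescaling, it has the form \eqref{eq:mu} with $V(x)=\beta V_0(x/\sqrt\beta)$ and $g(x)=\beta g_0(x/\sqrt\beta)$. The Hessian bounds are unchanged, and $R^2=\beta R_0^2$. The count in Theorem~\ref{thm:cost} is at most
\[
C(1+\beta R_0^2)^{C\tau L}\log^4(e/\varepsilon),
\]
with no assumption on the critical points.

For instance, take a Gaussian reference with covariance $\Sigma$ and a Lipschitz potential $\Psi$ with $\|\nabla^2\Psi\|_\infty\le M$. In whitened coordinates, $g_0(x)=\Psi(\Sigma^{1/2}x)$ satisfies $\|\nabla^2 g_0\|_1\le M\operatorname{tr}\Sigma$. The bound is thus uniform over the spectral discretizations of a Gaussian measure on Hilbert space, as used in path sampling.

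\subsubsection{Non-convexity in all directions}

Let $\eta$ be a probability measure on the ball of radius $\sqrt\kappa\ge1$ in $\R^d$, and let
\[
g_0(x)=-\log\int e^{a\cdot x}\,\eta(da).
\]
Then $-\nabla^2g_0(x)$ is the covariance of a measure on that ball, so we may take $\tau=L=R_0^2=\kappa$. With $V_0=|x|^2/2$, the target of Section~\ref{ex:low} is the $\beta$-th power of a Gaussian mixture with arbitrarily many components. For $\beta=n$ it is, up to scaling, the Hubbard--Stratonovich field of $n$ spins with single-site law $\eta$ and attractive interaction $a^i\cdot a^j/n$. It can be sampled at cost $(1+\beta\kappa)^{O(\kappa^2)}\log^4(e/\varepsilon)$ for $\beta\ge1$, in any dimension.

Here the negative curvature need not be confined to a fixed low-dimensional subspace. Let $\eta$ be uniform on the points $\pm\sqrt\kappa\,e_i$. At $x=s(e_i\pm e_j)$, the second derivative of $g_0$ in the direction $(e_i\mp e_j)/\sqrt2$ tends to $-\kappa/2$ as $s\to\infty$. Any fixed matrix $A$ with $\nabla^2g_0\succeq-A$ everywhere thus has trace at least $\kappa\lfloor d/2\rfloor$.

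\subsubsection{A non-convex reference}

Consider $n$ particles in $\R^k$ with potential
\[
U(x)=\sum_{i}v(x^i)+\frac{\kappa}{2n}\sum_{i,j}|x^i-x^j|^2,\qquad\kappa>0 .
\]
Assume that $v$ is the sum of a strongly convex function and a bounded function, both with bounded Hessians. Take $V(x)=\sum_i(v(x^i)+\kappa|x^i|^2)$ and $g(x)=-\kappa n|\bar x|^2$, where $\bar x$ is the mean of the particles. Then $\|\nabla^2g\|_1=2\kappa k$. After a rescaling independent of $n$, Assumption~\ref{ass} holds with $R^2=O(n)$ by Remark~\ref{rem:unb}. With the proximal kernel and a fixed $\delta$, the relaxation time of $\pi$ is polynomial in $n$ for every interaction strength $\kappa$. This includes parameters at which the model has several phases.

\section{Key ingredients of the proofs}

\subsection{Stability of the force under Gaussian noise}

\begin{lem}\label{lem:noise}
Suppose that (A2) holds. For every $x\in\R^d$ and $s>0$,
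\[
E\big|\nabla g(x+\sqrt s\,\xi)-\nabla g(x)\big|^2\le3\tau Ls=\Lambda s .
\]
\end{lem}

\begin{proof}
Let $g_s(x)=E\,g(x+\sqrt s\,\xi)$. The left side is the sum of a variance and a squared bias. Apply the Gaussian Poincar\'e inequality to each component of $\nabla g$, and use $\|A\|_2^2\le\|A\|_1\|A\|_\infty$. This gives
\[
E\big|\nabla g(x+\sqrt s\,\xi)-\nabla g_s(x)\big|^2\le s\,E\|\nabla^2g(x+\sqrt s\,\xi)\|_2^2\le\tau Ls .
\]
The bias is $a=\nabla u(x)$, where $u=g_s-g$. By the heat equation,
\[
u(x)=\frac12\int_0^sE\,\Delta g(x+\sqrt r\,\xi)\,dr ,
\]
so $|u|\le\tau s/2$ everywhere. Since $\nabla u$ is $2L$-Lipschitz, Taylor's formula yields
\[
\tau s\ \ge\ u\Big(x+\frac a{2L}\Big)-u\Big(x-\frac a{2L}\Big)\ \ge\ \frac{|a|^2}{L}-2L\,\frac{|a|^2}{4L^2}\ =\ \frac{|a|^2}{2L}.
\]
Thus $|a|^2\le2\tau Ls$.
\end{proof}

This lemma is the only place where (A2) enters the upper bounds.

\subsection{Density and entropy of the quench}

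\begin{lem}\label{lem:density}
The measure $\mu\otimes B$ has a density with respect to $Q$ that is proportional to the function $W$ in \eqref{eq:W}.
\end{lem}

\begin{proof}
Let $\gamma=B(0,\cdot)$. The formula for a shifted Gaussian density gives
\begin{equation}\label{eq:B}
B(x,dy)=\exp\big(y_K\cdot x-t_K|x|^2/2\big)\,\gamma(dy).
\end{equation}
Under $Q$, the conditional density of $y_{k+1}-y_k$ given $y_1,\dots,y_k$, relative to $\mathcal N(0,s_kI_d)$, is
\[
\int e^{(y_{k+1}-y_k)\cdot x-s_k|x|^2/2}\,\nu_{t_k,y_k+\theta_k}(dx)=\frac{Z(t_{k+1},y_{k+1}+\theta_k)}{Z(t_k,y_k+\theta_k)}.
\]
Multiplying these factors and the density of $X_K$, we obtain
\[
Q(dx\,dy)=\frac{e^{(y_K+\theta_K)\cdot x-t_K|x|^2/2-V(x)}}{Z(0,0)}\prod_{k=1}^K\frac{Z(t_k,y_k+\theta_{k-1})}{Z(t_k,y_k+\theta_k)}\;dx\,\gamma(dy).
\]
Comparison with \eqref{eq:mu} and \eqref{eq:B} proves the claim.
\end{proof}

The measure $Q$ does not depend on $\rho$ in the next lemma. One proposal therefore serves all modes at once.

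\begin{lem}\label{lem:entropy}
Under Assumption~\ref{ass}, every locally stationary $\rho$ satisfies $\KL(\rho\otimes B\,|\,Q)\le D$.
\end{lem}

\begin{proof}
Write $\rho=f^2\mu$, and let $E$ denote expectation over $(X,y)\sim\rho\otimes B$. As in \eqref{eq:B}, the conditional law of $X$ given $y_1,\dots,y_k$ is
\[
\rho_k(dx)\ \propto\ e^{y_k\cdot x-t_k|x|^2/2}\rho(dx).
\]
Let $\nu_k=\nu_{t_k,y_k+\theta_k}$. The terms involving $V$, $y_k\cdot x$ and $t_k|x|^2$ cancel in the ratio, so
\[
\frac{d\rho_k}{d\nu_k}(x)\ \propto\ f(x)^2e^{-g(x)-\theta_k\cdot x}.
\]
Since $\nabla f=0$ almost everywhere on $\{f=0\}$, it follows that
\begin{equation}\label{eq:fisher}
E\,I(\rho_k\,|\,\nu_k)=E\Big|\frac{2\nabla f(X)}{f(X)}-\nabla g(X)-\theta_k\Big|^2\le2+2e_k,\qquad e_k:=E|\nabla g(X)+\theta_k|^2 .
\end{equation}
By (A3), $e_0\le R^2$. For $k\ge1$, the law of $y_k/t_k$ given $X$ is $\mathcal N(X,I_d/t_k)$. Lemma~\ref{lem:noise} therefore gives $e_k\le\Lambda/t_k$.

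Given $y_1,\dots,y_k$, the increment $y_{k+1}-y_k$ is a mixture over $x$ of the Gaussians $\mathcal N(s_kx,s_kI_d)$. The mixing law is $\rho_k$ under $\rho\otimes B$, and it is $\nu_k$ under $Q$. Couple the two mixing laws optimally. By joint convexity, the relative entropy of the two mixtures is at most
\[
\frac{s_k}2W_2(\rho_k,\nu_k)^2\ \le\ s_k\,\KL(\rho_k\,|\,\nu_k)\ \le\ \frac{s_k}{2}I(\rho_k\,|\,\nu_k).
\]
Here we used (A1) and the theorem of Otto and Villani \cite{OV,BobGL}, by which the log-Sobolev inequality in (A1) implies $W_2(\,\cdot\,,\nu_k)^2\le2\,\KL(\,\cdot\,|\,\nu_k)$. The last draw contributes $\KL(\rho_K\,|\,\nu_K)\le\frac12I(\rho_K\,|\,\nu_K)$. By the chain rule for relative entropy and \eqref{eq:fisher},
\begin{equation}\label{eq:chain}
\KL(\rho\otimes B\,|\,Q)\le\sum_{k=0}^{K-1}s_k(1+e_k)+1+e_K .
\end{equation}

If $K=0$, then $R^2<\Lambda$. The right side of \eqref{eq:chain} is at most $1+R^2\le D$, because $u\le\log_2(1+u)$ on $[0,1]$.

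If $K\ge1$, then $s_0=t_1$, $s_k=t_k$ for $k\ge1$, and $\sum_ks_k=t_K=1$. The right side of \eqref{eq:chain} is at most $2+t_1R^2+K\Lambda$. Since $2^{K+1}>R^2/\Lambda$, we have $t_1R^2\le4\Lambda$. The total is at most $2+5K\Lambda\le D$.
\end{proof}

\subsection{From entropy to conductance}

The regularization property of $P$ lets us smooth the indicator of a metastable set.

\begin{lem}\label{lem:smooth}
Suppose that Assumption~\ref{assP} holds and that $A$ is metastable. There is a locally stationary $\rho$ such that $\rho(A)\ge1/2$ and, for every measurable $\phi:\R^d\to[0,1]$,
\[
\int\phi\,d\rho\ge\frac12\quad\Longrightarrow\quad\int_A\phi\,d\mu\ge0.46\,\mu(A).
\]
\end{lem}

\begin{proof}
The function $u(x)=P(x,A)$ is $\delta^{-1/2}$-Lipschitz. By reversibility,
\[
\int|u-1_A|\,d\mu=2\int_AP(x,A^c)\,\mu(dx).
\]
Markov's inequality shows that $F=\{|u-1_A|>1/3\}$ satisfies $\mu(F)\le0.024\,\delta\,\mu(A)$. Let $f=\min(1,(3u-1)^+)$. Outside $F$ we have $f=1_A$, and $\nabla f=0$ almost everywhere on $\{f\in\{0,1\}\}$. Hence
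\[
\int|\nabla f|^2d\mu\le\frac9\delta\,\mu(F)\le0.216\,\mu(A),\qquad\int f^2d\mu\ge0.976\,\mu(A).
\]
The measure $\rho=f^2\mu/\int f^2d\mu$ has $I(\rho\,|\,\mu)\le0.864/0.976<1$ and $\rho(A^c)\le0.024/0.976$. Finally, $f^2\le1_A+1_F$ gives
\[
\int_A\phi\,d\mu\ge\int\phi f^2d\mu-\mu(F)\ge(0.488-0.024)\,\mu(A).\qedhere
\]
\end{proof}

We state the next lemma for general auxiliary variables, since it is used again in Section~\ref{sec:impl}.

\begin{lem}\label{lem:cond}
Suppose that Assumption~\ref{assP} holds. Let $B$ be a Markov kernel from $\R^d$ to a measurable space $\mathcal Y$, and let $Q$ be a probability measure on $\R^d\times\mathcal Y$. Suppose that $\Pi=\mu\otimes B$ has a positive density $w$ with respect to $Q$, and that
\[
\KL(\rho\otimes B\,|\,Q)\le H\qquad\text{for every locally stationary }\rho .
\]
Define $J$ and $\pi$ as in Definition~\ref{def:chain}, with $w$ in place of $W$. Then:
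\begin{itemize}
\item[(i)] $Q(A\times\mathcal Y)\ge e^{-2H-2}$ for every metastable set $A$.
\item[(ii)] $\pi$ is $\mu$-reversible with spectral gap at least $\lambda=10^{-7}\min(\delta^2,e^{-4H-4})$, and $\TV(\eta\pi^m,\mu)\le\frac12\chi^2(\eta\,|\,\mu)^{1/2}e^{-\lambda m}$ for all $\eta$ and $m$.
\end{itemize}
\end{lem}

\begin{proof}
Let $A$ be metastable. Take $\rho$ from Lemma~\ref{lem:smooth}, and write $\hat\rho=\rho\otimes B$. The data processing inequality for the event $A\times\mathcal Y$ gives
\[
H\ge\rho(A)\log\frac1{Q(A\times\mathcal Y)}-\log2 ,
\]
which proves (i).

Under $\hat\rho$ we have $\log w=\log(d\hat\rho/dQ)-\log(d\hat\rho/d\Pi)$ almost surely. Since $r(\log r)^-\le1/e$, the negative part of each logarithm on the right has $\hat\rho$-expectation at most $1/e$. Thus $\int(\log w)^+d\hat\rho\le H+1$. With $M=e^{2H+2}$, Markov's inequality gives $\hat\rho(w\le M)\ge1/2$. Apply Lemma~\ref{lem:smooth} to $\phi(x)=B(x,\{y:w(x,y)\le M\})$ to obtain
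\begin{equation}\label{eq:good}
\Pi(x\in A,\ w\le M)\ge0.46\,\mu(A)\qquad\text{for every metastable }A .
\end{equation}

For disjoint sets $A$ and $A'$, the identity $Q=w^{-1}\Pi$ gives
\begin{equation}\label{eq:flow}
\int_AJ(x,A')\,\mu(dx)=\iint\frac{1_A(x)\,1_{A'}(x')}{\max(w(x,y),w(x',y'))}\,\Pi(dx\,dy)\,\Pi(dx'dy').
\end{equation}
This is symmetric in $A$ and $A'$, so $J$ and $\pi$ are reversible.

Now let $0<\mu(A)\le1/2$. If $A$ is not metastable, then $\int_A\pi(x,A^c)\,\mu(dx)\ge\delta\mu(A)/1000$. If $A$ is metastable, then so is $A^c$, since it has the same flow under $P$ and at least the same mass. In that case \eqref{eq:good} and \eqref{eq:flow} give
\[
\int_A\pi(x,A^c)\,\mu(dx)\ge\frac{0.46^2}{4M}\,\mu(A)\mu(A^c)\ge\frac{\mu(A)}{40M}.
\]
Consequently,
\[
\Phi:=\inf_{0<\mu(A)\le1/2}\frac1{\mu(A)}\int_A\pi(x,A^c)\,\mu(dx)\ \ge\ 10^{-3}\min(\delta,1/M).
\]
By Cheeger's inequality for reversible kernels \cite{LS}, the spectral gap is at least $\Phi^2/8\ge\lambda$. Since $\pi$ is lazy, its spectrum is non-negative. It therefore contracts mean-zero functions in $L^2(\mu)$ by the factor $1-\lambda$. Apply this to $d\eta/d\mu-1$ and use the Cauchy--Schwarz inequality to get the TV bound.
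\end{proof}

\section{Implementation and cost}\label{sec:impl}

We now prove Theorem~\ref{thm:cost}. Throughout this section, $V$ is $1$-strongly convex and $|\nabla g|\le R$. Since $\Lambda\ge1$, Bernoulli's inequality gives $1+R^2\le(1+R^2/\Lambda)^\Lambda\le e^D$.

\subsection{Removing the normalizing constants}

We use bridging variables, as in the exchange algorithm \cite{MGM}. Nothing is needed if $K=0$. Otherwise let $N=\lceil2KR^2\rceil$, and for $1\le k\le K$ and $0\le j\le N$ set
\[
b_{k,j}=y_k+\theta_{k-1}+\frac jN(\theta_k-\theta_{k-1}).
\]
Append to the path $y$ conditionally independent variables $\zeta_{k,j}$ for $1\le k\le K$ and $1\le j\le N$. To extend $B$, draw $\zeta_{k,j}\sim\nu_{t_k,b_{k,j}}$. To extend $Q$, draw $\zeta_{k,j}\sim\nu_{t_k,b_{k,j-1}}$. Denote the extensions by $\tilde B$ and $\tilde Q$.

\begin{lem}\label{lem:bridge}
The density of $\mu\otimes\tilde B$ with respect to $\tilde Q$ is proportional to
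\[
\exp\Big(-g(x)-\theta_K\cdot x+\frac1N\sum_{k=1}^K\sum_{j=1}^N(\theta_k-\theta_{k-1})\cdot\zeta_{k,j}\Big).
\]
Moreover, $\KL(\rho\otimes\tilde B\,|\,\tilde Q)\le D+1$ for every locally stationary $\rho$.
\end{lem}

\begin{proof}
The variable $\zeta_{k,j}$ multiplies the density by
\[
\exp\big((\theta_k-\theta_{k-1})\cdot\zeta_{k,j}/N\big)\,\frac{Z(t_k,b_{k,j-1})}{Z(t_k,b_{k,j})}.
\]
The ratios telescope in $j$ and cancel those in \eqref{eq:W}. By (A1), $\KL(\nu_{t,b}\,|\,\nu_{t,b'})\le|b-b'|^2/2$. Since $|\theta_k-\theta_{k-1}|\le2R$, the new variables add at most $2KR^2/N\le1$ to the relative entropy in Lemma~\ref{lem:entropy}.
\end{proof}

By Lemma~\ref{lem:cond}, Theorem~\ref{thm:gap} and Corollary~\ref{cor:mix} hold for the chain built from $\tilde B$ and $\tilde Q$, with $D+1$ in place of $D$. One global move costs $O(1+KN)\le e^{CD}$ of the operations counted in Theorem~\ref{thm:cost}.

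\subsection{The local step}

We take $P$ to be the proximal kernel and implement it by approximate rejection sampling, following the idea in \cite{FYC}.

\begin{lem}\label{lem:local}
Let $\ell\ge1$ and $\delta=1/(4(1+R^2)\ell)$. One step of the proximal kernel can be simulated with TV error at most $7e^{-\ell}$ using $O(\ell)$ operations, from any starting point.
\end{lem}

\begin{proof}
Given $z$, we have to sample from the measure proportional to $e^{-g}\eta$, where $\eta=\nu_{1/\delta,z/\delta}$. Draw $X,X'\sim\eta$ independently, set $S=g(X')-g(X)$, and accept $X$ with probability $\min(1,e^{S-1})$. Repeat at most $\lceil6\ell\rceil$ times, and return $z$ if all trials fail.

By symmetry of $S$, each trial succeeds with probability at least $1/(2e)\ge1/6$. All trials fail with probability at most $e^{-\ell}$. The sub-probability law of an accepted $X$ is dominated by the measure
\[
E[e^{S-1}\mid X=x]\,\eta(dx)\ \propto\ e^{-g(x)}\eta(dx).
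\]
Since $\eta$ is $\delta^{-1}$-strongly log-concave, Herbst's argument gives $Ee^{rS}\le e^{r^2R^2\delta}$ for all $r$. The masses of the two measures therefore differ by at most
\[
E\big[e^{S-1}1_{S>1}\big]\le Ee^{2\ell(S-1)}\le e^{4\ell^2R^2\delta-2\ell}\le e^{-\ell}.
\]
Both masses are at least $1/6$, so the normalized measures are within TV distance $6e^{-\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
Let $\ell=C_0(D+\log(1/\varepsilon))$ with $C_0\ge1$, and choose $\delta$ as in Lemma~\ref{lem:local}. Start the chain built from $\tilde B$ and $\tilde Q$ at $\nu_{0,0}$. By Corollary~\ref{cor:mix} and $1+R^2\le e^D$, it is within TV distance $\varepsilon/2$ of $\mu$ after some number $m\le e^{CD}\ell^3$ of steps, where $C$ does not depend on $C_0$. Approximating the local steps adds an error of at most $7me^{-\ell}$. This is at most $\varepsilon/2$ if the universal constant $C_0$ is large enough. Each step costs at most $e^{CD}\ell$ operations. The total is at most $e^{CD}\log^4(e/\varepsilon)$, and \eqref{eq:D} gives the claim.
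\end{proof}

\section{Proofs of the lower bounds}\label{sec:lower}

All three bounds use hidden wells. Part (a) follows the plateau-and-bump construction of \cite{HZ}, placed in a subspace. Parts (b) and (c) hide a direction behind a radial cutoff, a device also used in \cite{ZS}.

\begin{lem}\label{lem:needle}
Let $a$ be a random index. Suppose that the potential $U_a$ agrees with a fixed potential $U_*$ outside a closed set $F_a$, and that $\mu_a\propto e^{-U_a}$ gives $F_a$ mass at least $9/10$. Suppose also that $\mathbb P[x\in F_a]\le\alpha$ for every $x$. Then every sampler for the family $(\mu_a)$ has $q+1\ge1/(2\alpha)$.
\end{lem}

\begin{proof}
Run the sampler on $U_*$ for at most $q$ queries, independently of $a$. With probability at least $1-(q+1)\alpha$, neither a query nor the output lies in $F_a$. On this event, the run on $U_a$ with the same internal randomness is identical. Hence $(q+1)\alpha\ge9/10-1/4\ge1/2$.
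\end{proof}

\subsection{Optimality of the exponent}

\begin{proof}[Proof of Theorem~\ref{thm:lower} (a)]
Set
\[
n=\lfloor\min(\tau/9,\,2^{-18}R^2)\rfloor\ge1,\qquad r=R/2,\qquad s=r/\sqrt n\ge256,\qquad\ell=\sqrt{ns}=r/\sqrt s .
\]
Our functions depend only on the first $n$ coordinates, denoted by $u$. Let
\[
g_*(u)=\tfrac12\big((|u|-r)^+\big)^2-\tfrac12|u|^2,\qquad
g_a(u)=g_*(u)-\ell^2\big((1-|u-a|^2/\ell^2)^+\big)^2 .
\]
The function $g_*$ has gradient at most $r$ and Hessian at most $1$ in operator norm. For the bump these bounds are $4\ell\le r$ and $8$. Thus $|\nabla g_a|\le R$, and (A2) holds with $L=9$ because $9n\le\tau$.

Choose a maximal family of disjoint closed balls of radius $\ell$ with centers $a$ in $\{|u|\le r/2\}$. The doubled balls cover $\{|u|\le r/2\}$, so their number $N$ satisfies
\[
N\ge\big(r/(4\ell)\big)^n\ge s^{n/4}.
\]
Let $F_a=\{x:|u-a|\le\ell\}$, and let $\omega_n$ be the volume of the unit ball in $\R^n$. The unnormalized density of $u$ is $e^{-|u|^2/2-g_a(u)}$. Its integral over $\{|u-a|\le\ell/2\}$ is at least $\omega_n(\ell/2)^ne^{9\ell^2/16}$. If $\mathcal E$ is a standard exponential variable, its integral over $\{|u-a|>\ell\}$ is at most
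\[
\int e^{-((|u|-r)^+)^2/2}\,du=\omega_nE\big(r+\sqrt{2\mathcal E}\big)^n\le\omega_n\big(r+\sqrt{2n}\big)^n\le\omega_n(2r)^n .
\]
The ratio of the second bound to the first is $(4\sqrt s\,e^{-9s/16})^n\le1/9$. Lemma~\ref{lem:needle}, with a uniformly chosen center, gives $q+1\ge N/2$.

It remains to bound $\log N\ge\frac n8\log(R^2/(4n))$. If $\tau/9\le2^{-18}R^2$, then $n\ge\tau/18$ and $R^2/(4n)\ge1+R^2/\tau$. Otherwise $n\ge2^{-19}R^2\ge2^{-19}\tau\log(1+R^2/\tau)$, and $R^2/(4n)\ge e$. In both cases $\log N\ge c\tau\log(1+R^2/\tau)$.
\end{proof}

\subsection{Necessity of the trace norm and of the decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower} (b) and (c)]
Fix a smooth $\phi:\R\to[0,8]$ with $\phi=0$ on $(-\infty,1]$ and $\phi=8$ on $[2,\infty)$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For a unit vector $a$, $2\le r\le\sqrt d$ and $S\ge4\sqrt d$, define
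\[
\psi_a(x)=-r^2\phi(a\cdot x/r)\,\chi(|x|/S),\qquad U_a=|x|^2/2+\psi_a .
\]
The function $\psi_a$ vanishes outside $F_a=\{a\cdot x\ge r,\ |x|\le2S\}$. It equals $-8r^2$ on the set where $2r\le a\cdot x\le3r$ and the component of $x$ orthogonal to $a$ has squared norm at most $2d$. This set has standard Gaussian measure at least $re^{-9r^2/2}/(2\sqrt{2\pi})$. Since $r\ge2$, it follows that $\mu_a(F_a)\ge9/10$.

For $a$ uniform on the sphere, the cap bound $\mathbb P[a_1\ge s]\le e^{-ds^2/2}$ gives $\mathbb P[x\in F_a]\le e^{-dr^2/(8S^2)}$ for every $x$. By Lemma~\ref{lem:needle},
\begin{equation}\label{eq:cap}
q+1\ge\tfrac12\exp\big(dr^2/(8S^2)\big).
\end{equation}
Derivatives of $\chi(|x|/S)$ vanish unless $|x|\ge S$. Differentiation therefore gives $|\nabla\psi_a|\le Cr$ and
\begin{equation}\label{eq:hess}
\nabla^2\psi_a=-\phi''\chi\,aa^{\mathsf T}+A_1+A_2 ,
\end{equation}
where $A_1$ has rank at most two, $\|A_1\|_\infty\le Cr/S$, and $\|A_2\|_\infty\le Cr^2/S^2$.

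For (b), take $g=\psi_a$, $r^2=d^{1-1/p}$ and $S=4\sqrt d$. By \eqref{eq:hess},
\[
\|\nabla^2g\|_p\le C+Cr^2d^{1/p-1}\le2C ,
\]
and \eqref{eq:cap} gives the claim.

For (c), take $r=\sqrt d$ and $S=M\sqrt d$, where the universal constant $M\ge4$ is so large that $\|A_1+A_2\|_\infty\le1/2$. Choose a smooth $\omega:\R\to\R$ such that $\omega''$ is compactly supported and $\omega''\ge|\phi''|$. Set
\[
g(x)=-r^2\omega(a\cdot x/r),\qquad V=U_a-g .
\]
Then $\nabla^2g$ is bounded and has rank at most one, and $|\nabla g|\le C\sqrt d$. By \eqref{eq:hess}, $\frac12I_d\preceq\nabla^2V\preceq CI_d$. After the substitution $x\mapsto\sqrt2\,x$, the potentials $U_a$ belong to the class in (c), and \eqref{eq:cap} gives the claim.

In both parts, if the chosen $r$ is smaller than $2$, the asserted bound is trivial for small enough $c$.
\end{proof}

\end{document}
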